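\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Nearly Linear Information Storage in the\\ Three-Dimensional Stochastic Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A magnetic medium keeps its data only until thermal noise destroys the pattern written into it. Goldfeld, Bresler and Polyanskiy measured this effect by the information capacity $I_n(t)=\max_{p_{X_0}}I(X_0;X_t)$ of the stochastic Ising model (SIM) on $n$ sites. They asked whether the three-dimensional grid can hold more than one bit for exponential time. We prove that it can, and that its capacity per site decays only as a power of $\log t$. At every fixed, sufficiently low temperature,
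\[
\frac{c\,n}{(\log t)^{3}}\le I_n(t)\le\frac{C\,n}{(\log t)^{1/2}},\qquad 2\le t\le e^{cn^{1/3}}.
\]
Thus the homogeneous nearest-neighbor ferromagnet, with no field or disorder, stores order $n/(\log n)^3$ bits for any polynomial time, order $n^{1-3\alpha}$ bits for time $\exp(n^\alpha)$, and any prescribed number of bits for a time exponential in its side length. The code is explicit and is read by local majority votes. Its codewords are two interlocked systems of perforated walls, one of each sign. The main step shows that such a system of period $P$ survives for time $e^{c\beta P}$, even though widening the perforations lowers its energy.
\end{abstract}

\section{Introduction}

\subsection{Storing Many Bits in a Homogeneous Magnet}

Below its critical temperature, a ferromagnet remembers the sign of its magnetization for a very long time. Storing more than this one bit requires domain walls, and domain walls move. A manufacturer can hold them in place by cutting the medium into grains. It is a basic question whether any such intervention is needed, or whether a perfectly uniform material can protect a large amount of data by itself.

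Goldfeld, Bresler and Polyanskiy \cite{GBP} gave the question a precise form. The writer chooses the initial state $X_0$ of an Ising model on $n$ sites, the state evolves by Glauber dynamics, and the reader observes $X_t$. The amount of data that survives at inverse temperature $\beta$ is measured by
\begin{equation}
I_n^{(\beta)}(t):=\max_{p_{X_0}}I(X_0;X_t).\label{eq:cap}
\end{equation}
We use physical time throughout, so that each site is updated at rate one.

Most results of \cite{GBP} concern the square grid at zero temperature. There, stripes hold $\Theta(\sqrt n)$ bits forever and droplets hold order $n/t$ bits for time $t$. At positive temperature, stripes were shown to hold $\Omega(\sqrt n)$ bits for time $e^{c\beta}$, a time that does not grow with $n$. The authors expected that a planar grid cannot keep more than one bit for exponential time. They closed by proposing to find metastable configurations in three dimensions, count them, and use them for storage. This paper carries out that proposal at fixed positive temperature.

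\subsection{The Stochastic Ising Model}

At low temperature the SIM needs exponential time to pass between its two phases \cite{Thomas,Martinelli}. Apart from this bottleneck, domain walls are usually expected to move by curvature, which erases a feature of size $P$ in time of order $P^2$ \cite{Lifshitz}. In the plane, Ganguly and Gheissari \cite{GG} recently proved a polynomial bound for a square with plus boundary conditions, at all subcritical temperatures.

Three dimensions differ because interfaces parallel to a coordinate plane are rigid \cite{Dobrushin,vB}, and a step on such an interface has positive free energy per unit length \cite{BEF}. The physics literature offers evidence of slow dynamics. At zero temperature, simulations become trapped in sponge-like states formed by two interpenetrating domains \cite{SKR,OKR}. For a model with competing next-nearest-neighbor interactions, Shore, Holzer and Sethna \cite{SHS} argued that barriers proportional to the size of a facet make coarsening logarithmic. Our codewords are modeled on these sponges, and the barrier that protects them is also proportional to a length. We know of no earlier proof that such patterns have long lifetimes at a fixed positive temperature.

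Long-term storage of many bits has been achieved in systems designed for the purpose. Examples are G\'acs's cellular automaton \cite{Gacs} and the planar spin model of Balasubramanian, Davydova, Lin and Thorngren \cite{BDLT}. In the present work only the initial configuration is designed.

\subsection{The Storage Problem and Contributions}

We show that the capacity of the cubic grid is $n/(\log t)^{\Theta(1)}$, from constant times up to times exponential in the side length. Table~\ref{tab} lists the main cases. The exponents $3$ and $1/2$ in our two bounds do not match, and we do not determine the exact power of $\log t$.

\begin{table}[!t]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|}
\hline
Time & Achievable number of bits & Upper bound\\ \hline\hline
$t=e^{O(\beta)}$ & $\Omega(n)$ & $n$\\ \hline
$t=n^{\alpha}$, $\alpha>0$ & $\Omega\big(n/(\log n)^3\big)$ & $O\big(n/\sqrt{\log n}\big)$\\ \hline
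$t=\exp(n^{\alpha})$, $0<\alpha<1/3$ & $\Omega(n^{1-3\alpha})$ & $O(n^{1-\alpha/2})$\\ \hline
$t=\exp\big(c\beta(n/m)^{1/3}\big)$, $m$ fixed & $m$ & $O(n^{5/6})$\\ \hline
\end{tabular}
\caption{Storage in the three-dimensional SIM at a fixed low temperature}\label{tab}
\end{table}

\subsubsection{\underline{Achievability}}
Divide space into cubic rooms of side $P$ by thick walls of plus spins, and cut a large window in each wall. We call the result a \emph{foam}. A shifted foam of minus spins fits through its windows. In each period there is a place that either foam can occupy, and this choice stores a bit. We prove that a foam survives for time $e^{c\beta P}$, whatever the other spins are initially. Choosing $P$ of order $\log t$ gives the lower bound.

The energetic reason for survival is simple. Removing a layer from the rim of a window lowers the energy, but the layer must first be cut across the thickness of the wall, at a cost of order $P$. The difficulty is that this barrier is much smaller than the entropy of the interface, which is of order $P^2$ per room at any fixed temperature. Surface-order large deviation estimates cannot detect it. A direct Peierls argument also fails, because a whole row of spins can be removed from a convex edge at a cost independent of its length.

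We compare the system with a copy of itself that has one layer less. Energy estimates with error $O(P^2)$ bound the cost of order $P$ layers, and hence the average cost of one layer with error $O(P)$. A maximization selects rim heights at which the last layer costs little more than this average. We then move a damaged top layer into an independent reference system. There a reflection reduces its probability to a planar contour estimate. The reflection is van Beijeren's \cite{vB}, and was applied to steps in \cite{BEF}. The transfer is a form of cluster swapping \cite{vdB,Sheffield}.

\subsubsection{\underline{Converse}}
By time $t$, boxes of side about $\sqrt{\log t}$ have equilibrated given their surroundings. The surviving information is then bounded by the number of sites between the boxes. This combines the partition argument of Bravyi, Poulin and Terhal \cite{BPT} with the classical decrease of free energy along the dynamics \cite{Holley}.

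\subsection{Organization}

Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the capacity theorems. Section~\ref{sec:scheme} builds the code and reduces its analysis to the survival of a foam, which is proved in Section~\ref{sec:survival}. Section~\ref{sec:converse} gives the converse and Section~\ref{sec:discussion} lists open problems. Three lemmas are proved in the appendices.

\section{The Model}\label{sec:model}

\subsection{Notation}

Write $[i:j]=\{i,i+1,\dots,j\}$. A \emph{box} is a product of such intervals. Logarithms are natural and capacities are in bits. The letters $c,C$ denote positive absolute constants that may change from line to line. In all statements and proofs below they are independent of $\beta$.

\subsection{The Stochastic Ising Model}

Let $G$ be a finite graph. For a configuration $\sigma$ of spins $\pm1$ on its vertices, let $\cH(\sigma)$ be the number of edges whose endpoints disagree. The Gibbs measure is
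\[
\pi_G(\sigma)\propto e^{-2\beta\cH(\sigma)}\propto\exp\Big(\beta\sum_{\{v,w\}\in E(G)}\sigma_v\sigma_w\Big).
\]
In the Glauber dynamics $(X_t)_{t\ge0}$, each site has an independent rate-one Poisson clock. When it rings, the spin is resampled from its conditional law under $\pi_G$. We write $\PP_\sigma$ for the law started from $\sigma$. The capacity \eqref{eq:cap} refers to the grid $\mathcal V_n=[0:L-1]^3$, where $n=L^3$, with free boundary conditions. One unit of our time corresponds on average to $n$ steps of the discrete chain in \cite{GBP}.

We use three standard facts \cite{Martinelli,FV}. Ising measures are stochastically increasing in their boundary conditions. They satisfy the FKG inequality. Copies of the dynamics driven by the same clocks and uniform variables preserve the coordinatewise order.

The following Peierls estimate is proved in Appendix~\ref{app:pin}. Its error depends only on the number of prescribed spins.

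\begin{lemma}[Cost of Prescribed Spins]\label{lem:pin}
Let $G$ be a finite subgraph of $\ZZ^d$, $d\in\{2,3\}$, and let $F$ be a set of its vertices containing all those of degree less than $2d$. For $\eta\in\{\pm1\}^F$ put $m(\eta)=\min\{\cH(\sigma):\sigma_F=\eta\}$. If $\beta$ exceeds an absolute constant, then
\[
\big|\log\pi_G(\sigma_F=\eta)+2\beta m(\eta)\big|\le C|F|.
\]
\end{lemma}

\section{Operational and Information Capacity}\label{sec:results}

\begin{theorem}[Information Capacity]\label{thm:cap}
There are absolute constants $\beta_0,c,C>0$ with the following property. Let $\beta\ge\beta_0$ and $t\ge1$, and put $u=1+\beta^{-1}\log t$. If $u\le cn^{1/3}$, then
\[
\frac{c\,n}{u^3}\le I_n^{(\beta)}(t)\le\frac{C\,n}{\sqrt u}.
\]
\end{theorem}

For $t\ge n$ the lower bound is attained, up to a constant, by a code that needs no further error correction.

\begin{theorem}[Reliable Storage]\label{thm:code}
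Let $\beta\ge\beta_0$, $t\ge1$ and $\epsilon\in(0,1)$. Suppose that $\bar u:=1+\beta^{-1}\log(nt/\epsilon)$ is at most $cn^{1/3}$. There are an explicit encoder and decoder for at least $cn/\bar u^3$ bits such that, for every message, with probability at least $1-\epsilon$ the decoder recovers the whole message from $X_s$ at every time $s\le t$.
\end{theorem}

The same code gives a lower bound on the number of metastable states in the spectral sense.

\begin{corollary}[Number of Slow Modes]\label{cor:modes}
Let $\mathfrak L$ be the generator of the dynamics on $\mathcal V_n$. If $\beta\ge\beta_0$ and the integer $k$ satisfies $C(1+\beta^{-1}\log n)\le k\le cn^{1/3}$, then $-\mathfrak L$ has at least $2^{cn/k^3}$ eigenvalues in $[0,e^{-\beta k/4}]$, counted with multiplicity.
\end{corollary}

\section{Foam-Based Achievability Scheme}\label{sec:scheme}

All lengths are expressed through a large integer $k$:
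\[
a=200k,\qquad A=2a+1,\qquad P=64a=12800k.
\]
Here $A$ is the wall thickness and $P$ is the period. The constants are not optimized.

\subsection{Foams}

Let $\Lambda\subset\ZZ^3$ be a box. For each axis, choose a nonempty family of lattice planes that are perpendicular to it, cross $\Lambda$, and are spaced $P$ apart. The first and last planes must be at distance between $P/2$ and $3P/2$ from the corresponding faces of $\Lambda$. The intersections of these planes with $\Lambda$ are the \emph{walls}. Each wall is cut by the perpendicular walls into closed rectangles, called \emph{panels}.

A \emph{fin} $f$ is a panel together with one of its sides that lies on another wall. In the \emph{local coordinates} of $f$, the panel lies in $\{y=0,\ z\ge0\}$ and the chosen side is $\bar J_f\times\{0\}\times\{0\}$. We call $z$ the \emph{level}. An endpoint of the interval $\bar J_f$ is \emph{supported} if it lies on a wall perpendicular to the $x$-axis. At least one endpoint is supported, and an unsupported one lies on a face of $\Lambda$. Let $J_f$ be $\bar J_f$ without its supported endpoints.

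\begin{definition}[Foam]
Assign a depth $d_f\in[P/8:5P/16]$ to each fin. The corresponding foam is
\[
S=\bigcup_f S_f,\qquad S_f=\bar J_f\times[-a:a]\times[0:d_f+5k].
\]
A configuration \emph{retains} the foam if, for every $f$ and $z\in[1:d_f]$, the layer $J_f\times[-a:a]\times\{z\}$ contains at most $k^2$ minus spins.
\end{definition}

In an interior panel the four sets $S_f$ surround a rectangular window. The top of $S_f$ is one rim of that window.

\begin{theorem}[Survival Time of a Foam]\label{thm:foam}
There are absolute constants $k_0,\beta_0$ such that the following holds for $k\ge k_0$ and $\beta\ge\beta_0$. Let $S$ be a foam in $\Lambda$, and let $\sigma$ equal $+1$ on $S$. For the dynamics on $\Lambda$ with free boundary conditions and all $t\ge0$,
\[
\PP_\sigma\big(X_s\text{ retains the foam for all }s\le t\big)\ge1-|\Lambda|\big(1+|\Lambda|t\big)e^{-\beta k}.
\]
\end{theorem}

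By symmetry, the theorem also holds with the signs reversed.

\subsection{Encoder and Decoder}

Assume $L\ge6P$. In each direction of $\mathcal V_n$, place walls at the multiples of $P/2$ that lie in $[P/2:L-1-P/2]$. Even multiples belong to a plus foam and odd multiples to a minus foam.

Bits are indexed by $w=(i,j,l)\in[1:\lfloor L/P\rfloor-2]^3$. Their number is $N\ge cn/k^3$. Associate two fins with $w$:
\begin{itemize}
\item $f_w^+$ is the fin of the plus foam that rises from the side $[iP:(i+1)P]\times\{jP\}\times\{lP\}$ in the third coordinate direction;
\item $f_w^-$ is the fin of the minus foam that descends from the side $\{(i+\frac12)P\}\times[(j-\frac12)P:(j+\frac12)P]\times\{(l+\frac12)P\}$.
\end{itemize}
To store $\xi_w=+1$, give $f_w^+$ depth $5P/16$. To store $\xi_w=-1$, give $f_w^-$ that depth. Call these fins \emph{long}. All other fins have depth $P/8$.

The two foams are disjoint. Indeed, a point of $S_f$ in the plus foam has one coordinate within $a$ of $P\ZZ$, and another within $d_f+5k$ of $P\ZZ$. The same holds for the minus foam with $P\ZZ+P/2$. At a common point, one coordinate would be restricted by both foams, so two of the tolerances would add up to at least $P/2=6400k$. The possible tolerances are $200k$, $1605k$ and $4005k$. Hence both fins would be long. But the sets of $f_w^+$ and $f_{w'}^-$ can meet only if $w=w'$, and then only one of them is long.

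The encoder writes $+1$ on the plus foam and $-1$ on the minus foam. The remaining spins may be arbitrary. The decoder estimates $\xi_w$ by the majority spin in the square
\[
R_w=\big((i+\tfrac12)P,\ jP,\ (l+\tfrac14)P\big)+[-a:a]^2\times\{0\}.
\]
This square lies at level $P/4$ of whichever fin is long. If that foam is retained, at most $k^2$ of the $A^2$ spins in $R_w$ are wrong, and the estimate is correct.

\subsection{Analysis of the Scheme}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:code}]
Apply Theorem~\ref{thm:foam} to both foams. The probability of any decoding error by time $t$ is at most
\begin{equation}
2n(1+nt)e^{-\beta k}.\label{eq:err}
\end{equation}
This is at most $\epsilon$ for $k=\lceil C\bar u\rceil$. The hypothesis on $\bar u$ ensures $L\ge6P$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{thm:cap}]
Take $k=\lceil C_1u\rceil$ for a large absolute constant $C_1$. We remove the dependence of \eqref{eq:err} on $n$ by treating each bit locally.

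Fix a message and an index $w$, say with $\xi_w=+1$. Put $r=\lceil50t\rceil+P$. Choose a box $\Lambda\subseteq\mathcal V_n$ with sides at most $Cr$ that contains all sites within distance $r+2P$ of $R_w$. We can arrange that each face of $\Lambda$ is either on a face of $\mathcal V_n$ or midway between two plus walls. With the inherited walls and depths, $\Lambda$ carries a foam that lies in the plus foam and has $f_w^+$ as a fin. For the free dynamics on $\Lambda$, Theorem~\ref{thm:foam} bounds the probability of misreading $\xi_w$ by $C(t+k)^7e^{-\beta k}\le1/8$.

Run the dynamics on $\Lambda$ and on $\mathcal V_n$ with the same updates. They can differ on $R_w$ at time $t$ only if clocks ring in succession along a path of $r$ sites ending in $R_w$. This has probability at most $A^2(6t)^r/r!\le A^2e^{-r}\le1/8$.

Each bit is therefore misread with probability at most $1/4$. Take the bits independent and uniform. Fano's inequality gives
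\[
I(X_0;X_t)\ge\sum_wI(\xi_w;X_t)\ge N\big(1-h_2(1/4)\big)\ge cn/u^3,
\]
where $h_2$ is the binary entropy function.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:modes}]
Put $t=e^{\beta k/2}$, so that \eqref{eq:err} is at most $1/4$. Let $K$ be the $2^N\times2^N$ transition matrix from the written message to the message decoded at time $t$. In the maximum row-sum norm, $\|K-\mathrm{Id}\|\le1/2$.

Delete from $e^{t\mathfrak L}$ the spectral terms whose decay rate exceeds $\lambda=5\beta n/t$. Every configuration has Gibbs probability at least $e^{-7\beta n}$. By reversibility and Cauchy--Schwarz, the deletion changes $K$ by at most $e^{-\lambda t}e^{7\beta n/2}<1/2$ in the same norm. The modified matrix is thus invertible, so at least $2^N$ spectral terms remain. Finally, $\lambda\le e^{-\beta k/4}$.
\end{IEEEproof}

\section{Survival Time of a Foam}\label{sec:survival}

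This section proves Theorem~\ref{thm:foam}. Write $\pi=\pi_\Lambda$. We first fix a small absolute constant $\theta>0$, and then take $k_0$ and $\beta_0$ large in terms of $\theta$. The constants $C$ in this section and the appendices do not depend on $\theta$.

\subsection{A Family of Traps}

In the local coordinates of $f$, define its \emph{frame} and its \emph{body of height $h$} by
\[
\Phi_f=\bar J_f\times\{0\}\times[0:d_f],\qquad B_f(h)=J_f\times[-a:a]\times[1:h].
\]
At each supported endpoint of $\bar J_f$, the adjacent side of the same panel defines a \emph{flanking} fin $g$. Remove from $J_f$ the points within distance $d_g+5k$ of each such endpoint. Call the remaining interval $W_f$. Its size $\ell_f$ satisfies $2A\le\ell_f\le2P$. A \emph{row} of $f$ at level $z$ is a set $W_f\times\{y\}\times\{z\}$ with $|y|\le a$.

We need two geometric facts.
\begin{itemize}
\item[(F1)] Let $h\le d_f+4k$. The sites just below $B_f(h)$ lie in two frames of the wall $\{z=0\}$. The sites just beyond each supported end lie in two frames of the wall through that end. We say that the fins with these frames \emph{support} $f$. In the coordinates of the supporting fin, such a site has level $|y|\le a$.
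\item[(F2)] The set $W_f\times[-a-1:a+1]\times[d_f+1:d_f+5k+1]$ lies in $\Lambda$ and meets no $S_g$ with $g\ne f$.
\end{itemize}
For (F1), take the two fins that extend in the directions $\pm y$ from the relevant side of the panel. For (F2), the set is farther than $a$ from every other wall, and it projects into no other panel of its own wall. It avoids the flanking fins by the definition of $W_f$. It avoids the opposite fin because $2(5P/16+5k)+1<P$.

Let $\partial S$ be the set of sites of $\Lambda\setminus S$ with a neighbor in $S$.

\begin{definition}[Traps and Critical Fins]
For a vector $\mathbf h$ of heights $h_f\in[d_f:d_f+4k]$, let $E_{\mathbf h}$ be the set of configurations on $\Lambda$ such that:
\begin{enumerate}
\item all spins of $\partial S$ are minus;
\item every frame contains at most $\theta k^2$ minus spins;
\item for every $f$, each level $z\in[d_f+1:h_f]$ has a row with at most $k$ minus spins, called a \emph{witness}.
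\end{enumerate}
A fin $f$ is \emph{critical} if all but at most $k$ of its rows at level $h_f$ contain at least $k/2$ minus spins.
\end{definition}

We will choose $\mathbf h$ so that, given $E_{\mathbf h}$, conditions 2) and 3) almost always hold with room to spare.

\subsection{Filling and Peeling}

Let $\sigma^B$ be obtained from $\sigma$ by setting all spins of $B$ to plus. Put $\Delta_\sigma(B)=\cH(\sigma)-\cH(\sigma^B)$. The first lemma is deterministic and is proved in Appendix~\ref{app:fill}.

\begin{lemma}[Filling a Fin]\label{lem:fill}
Let $\sigma\in E_{\mathbf h}$ and let $f$ be a fin.
\begin{enumerate}
\item For $h'\in[h_f:d_f+4k]$,
\[
\Delta_\sigma\big(B_f(h')\big)\ge-22\theta k^2-(h'-h_f)(2\ell_f-380k).
\]
\item Suppose $h_g\ge d_g+3k$ for all $g$. Suppose also that $\Delta_\sigma(B)\le\theta^2k^2$ when $B$ is $B_f(d_f)$, $B_f(h_f)$, or $B_g(h_g)$ for a fin $g$ supporting $f$. Then:
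\begin{enumerate}
\item[(a)] each level $z\in[1:d_f]$ of $B_f(h_f)$ contains at most $k^2$ minus spins;
\item[(b)] either $f$ is critical, or each level $z\in[d_f+1:h_f]$ has a row with at most $k-1$ minus spins;
\item[(c)] $\Phi_f$ contains at most $\theta k^2-1$ minus spins.
\end{enumerate}
\end{enumerate}
\end{lemma}

The second lemma, proved in Appendix~\ref{app:peel}, is the main probabilistic estimate. A critical top layer contains a nearly plus row, while nearly all of its rows are interrupted. It therefore has a long planar contour. The lemma extracts the cost of this contour with an error of order $k$ only.

\begin{lemma}[Peeling a Layer]\label{lem:peel}
Suppose $h_f\ge d_f+3k$. Let $\mathbf h-e_f$ be obtained by lowering $h_f$ by one. Then
\[
\pi\big(E_{\mathbf h}\cap\{f\text{ is critical}\}\big)\le e^{Ck-2\beta(2\ell_f-6k)}\,\pi(E_{\mathbf h-e_f}).
\]
\end{lemma}

\subsection{From Energy to Probability}

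A typical configuration has order $k^3$ thermal excitations in each fin. We apply Lemma~\ref{lem:fill} only after removing them, as follows.

Fix $\mathbf h$, a fin $f$ and a level $z$. Let $Q$ be the box of sites of $\Lambda$ within sup-distance $4P$ of a fixed point of $\Phi_f$. It contains all the bodies that appear in Lemma~\ref{lem:fill}. For $\sigma\in E_{\mathbf h}$, choose one witness for each constrained level of each fin. Let $F$ consist of the sites of $Q$ that lie on a face of $Q$, on $\partial S$, on a wall, on a chosen witness, or at level $z$ or $h_f$ of $f$. Then $|F|\le Ck^2$, and there are at most $A^{Ck}2^{Ck^2}\le e^{Ck^2}$ possible pairs $(F,\sigma_F)$.

For any configuration $\tau$, let $[\tau]$ be the set of configurations that agree with $\tau$ on $F$ and outside $Q$. Thus $[\sigma]\subseteq E_{\mathbf h}$. Let $\sigma^*$ minimize $\cH$ over $[\sigma]$.

\begin{lemma}[Local Comparison]\label{lem:compare}
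Let $\mathcal A\subseteq E_{\mathbf h}$, let $\mathcal B$ be an event, and let $\gamma\in\mathbb R$. Suppose that for every $\sigma\in\mathcal A$ there is $B\subseteq Q$ with $\Delta_{\sigma^*}(B)\ge\gamma$ and $[(\sigma^*)^B]\subseteq\mathcal B$. Then $\pi(\mathcal A)\le e^{Ck^2-2\beta\gamma}\pi(\mathcal B)$.
\end{lemma}

\begin{IEEEproof}
Since $F$ contains the faces of $Q$, the edges not contained in $Q$ contribute a constant energy on each set $[\tau]$. Lemma~\ref{lem:pin}, applied twice to $G=Q$, gives
\[
\pi([\sigma])\le e^{Ck^2-2\beta\Delta_{\sigma^*}(B)}\,\pi\big([(\sigma^*)^B]\big).
\]
Fix the configuration $\zeta$ outside $Q$. The corresponding part of $\mathcal A$ is covered by at most $e^{Ck^2}$ sets $[\sigma]$. Each has probability at most $e^{Ck^2-2\beta\gamma}\pi(\mathcal B\cap\{\sigma_{\Lambda\setminus Q}=\zeta\})$. Sum over these sets and over $\zeta$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:foam}}

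\subsubsection{\underline{Choice of Heights}}
Put $\lambda_f=2\ell_f-200k$. Choose $\mathbf h$ to maximize
\begin{equation}
\pi(E_{\mathbf h})\exp\Big(2\beta\sum_f\lambda_fh_f\Big).\label{eq:max}
\end{equation}
We claim that $h_f\ge d_f+3k$ for every $f$.

Otherwise, let $\mathbf h'$ raise such an $h_f$ to $d_f+4k$, an increase of $j>k$. Take $B=B_f(d_f+4k)$. Part 1) of Lemma~\ref{lem:fill} gives, for all $\sigma\in E_{\mathbf h}$,
\[
\Delta_{\sigma^*}(B)\ge-22\theta k^2-j\lambda_f+180kj\ge k^2-j\lambda_f.
\]
Moreover $[(\sigma^*)^B]\subseteq E_{\mathbf h'}$, because the rows with $y=0$ lie in $F$ and are witnesses for the new levels. By Lemma~\ref{lem:compare},
\[
\pi(E_{\mathbf h})\le e^{(C-2\beta)k^2}e^{2\beta j\lambda_f}\pi(E_{\mathbf h'}).
\]
For large $\beta$ this contradicts maximality in \eqref{eq:max}.

\subsubsection{\underline{The Bottleneck}}
Let $\nu=\pi(\,\cdot\mid E_{\mathbf h})$. Maximality also gives $\pi(E_{\mathbf h-e_f})\le e^{2\beta\lambda_f}\pi(E_{\mathbf h})$. Hence Lemma~\ref{lem:peel} yields
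\begin{equation}
\nu(f\text{ is critical})\le e^{Ck-388\beta k}.\label{eq:crit}
\end{equation}

For $z\in[1:h_f]$, let $\mathcal A_{f,z}\subseteq E_{\mathbf h}$ be the event that (c) of Lemma~\ref{lem:fill} fails, or that (a) or (b) fails at level $z$. Within $E_{\mathbf h}$ this event depends only on spins in $F$. Thus $\sigma\in\mathcal A_{f,z}$ implies $\sigma^*\in\mathcal A_{f,z}$. By part 2) of that lemma, one of the listed bodies $B$ has $\Delta_{\sigma^*}(B)>\theta^2k^2$. Filling only adds plus spins inside $S$, so $[(\sigma^*)^B]\subseteq E_{\mathbf h}$. Lemma~\ref{lem:compare} gives
\begin{equation}
\nu(\mathcal A_{f,z})\le e^{(C-2\beta\theta^2)k^2}.\label{eq:macro}
\end{equation}

Let $\mathcal G\subseteq E_{\mathbf h}$ be the event that no fin is critical and no $\mathcal A_{f,z}$ occurs. There are at most $C|\Lambda|/P^2$ pairs $(f,z)$. For $k_0$ and $\beta_0$ large, \eqref{eq:crit} and \eqref{eq:macro} imply
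\[
\nu(\mathcal G^c)\le|\Lambda|e^{-\beta k}.
\]
Every configuration in $\mathcal G$ retains the foam, by (a). It stays in $E_{\mathbf h}$ after any single flip in $S$, by (b) and (c).

\subsubsection{\underline{The Dynamics}}
Let $Y$ be the Glauber dynamics started from $\nu$ in which only sites of $S$ are updated. Let $\tilde Y$ be the same process with moves out of $E_{\mathbf h}$ rejected. Every update of $\tilde Y$ preserves $\nu$, and the expected number of updates by time $t$ is at most $|\Lambda|t$. So $\tilde Y$ stays in $\mathcal G$ up to time $t$ with probability at least $1-(1+|\Lambda|t)\nu(\mathcal G^c)$. On this event no move is rejected, and $Y=\tilde Y$.

Finally, $X_0\ge Y_0$ on $S$, and $Y$ is always minus on $\partial S$. The monotone coupling gives $X_s\ge Y_s$ on $S$ for all $s$. Retaining the foam is an increasing event that depends only on $S$. This proves the theorem.\hfill\IEEEQED

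\section{Upper Bound on the Information Capacity}\label{sec:converse}

\begin{IEEEproof}[Proof of the upper bound in Theorem~\ref{thm:cap}]
We work in nats, assume only $\beta\ge1$, and write $\pi=\pi_{\mathcal V_n}$. Let $\Ent_B$ and $\Cov_B$ denote entropy and covariance under $\pi$ conditioned on the spins outside $B$, where $\Ent(\psi)=\mathbb E[\psi\log\psi]-\mathbb E\psi\log\mathbb E\psi$.

In a box $B$ with sides at most $w$ and any boundary condition, the spectral gap is at least $e^{-C\beta w^2}$. This is the canonical path bound \cite[Sec.~3]{Martinelli}. The logarithmic Sobolev constant is smaller than the gap by at most a factor $C\log(1/p_{\min})$, where $p_{\min}\ge e^{-C\beta w^3}$ is the least probability of a configuration in $B$ \cite{DSC}. Since $\operatorname{Var}(\sqrt\psi)\le\Cov(\psi,\log\psi)$, every $\psi>0$ satisfies
\begin{equation}
\pi[\Ent_B\psi]\le e^{C\beta w^2}\sum_{v\in B}\pi\big[\Cov_v(\psi,\log\psi)\big].\label{eq:lsi}
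\end{equation}

Let $\mathcal W$ be the set of sites with a coordinate congruent to $w$ modulo $w+1$. Then $|\mathcal W|\le3n/w$. Given the spins on $\mathcal W$, the measure $\pi$ is a product over boxes with sides at most $w$. Let $\psi_s^\sigma$ be the density of $X_s$ under $\PP_\sigma$ with respect to $\pi$. Tensorization of entropy and \eqref{eq:lsi} give
\[
\pi[\Ent_{\mathcal W^c}\psi_s^\sigma]\le e^{C\beta w^2}\sum_v\pi\big[\Cov_v(\psi_s^\sigma,\log\psi_s^\sigma)\big]=-e^{C\beta w^2}\frac{d}{ds}\Ent_{\mathcal V_n}\psi_s^\sigma.
\]
The initial entropy is $\log(1/\pi(\sigma))\le7\beta n$.

Conditional mutual information is at most the average divergence from any fixed conditional law. Using the conditional law of $\pi$ given $\mathcal W$, the chain rule yields
\[
I(X_0;X_s)\le|\mathcal W|\log2+\sum_\sigma p_{X_0}(\sigma)\,\pi[\Ent_{\mathcal W^c}\psi_s^\sigma].
\]
The left side is nonincreasing in $s$. Averaging over $s\in[0,t]$ therefore gives
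\[
I(X_0;X_t)\le\frac{3n}{w}+\frac{7\beta n\,e^{C\beta w^2}}{t}.
\]
Take $w=\lfloor c\sqrt{\beta^{-1}\log t}\rfloor$ with $c$ small. If $w\ge1$, the right side is at most $Cn/w\le Cn/\sqrt u$. If $w=0$, then $u$ is bounded and the trivial bound of $n$ bits suffices.
\end{IEEEproof}

\section{Discussion and Future Directions}\label{sec:discussion}

A uniform three-dimensional ferromagnet can protect its own domain walls at positive temperature. For polynomial storage times, the loss relative to one bit per spin is only a power of $\log n$, and the converse shows that some such loss is unavoidable. By Corollary~\ref{cor:modes}, a system with two ground states has $\exp(n^{1-o(1)})$ modes with superpolynomial lifetimes.

The main remaining problem is the exact power of $\log t$. Our code spends a cube of side proportional to $\log t$ on each bit. Heuristically, two parallel interfaces need only be about $\sqrt{\log t}$ apart to avoid merging. Nested foams might therefore reach the exponent $5/2$. We have not proved this. In the other direction, the converse uses no geometric property of Ising interfaces and is probably not tight.

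A second question concerns longer times. The magnetization survives for time $\exp(cL^2)$ \cite{Thomas}, while we protect additional bits for time $\exp(cL)$. Can two bits survive for time $\exp(L^{1+\delta})$? It would also be interesting to extend Theorem~\ref{thm:foam} to all temperatures below the roughening transition, and to decide whether a quench from a random configuration produces long-lived structures of this kind.

\appendices

\section{Proof of Lemma~\ref{lem:pin}}\label{app:pin}

We recall two standard tools, which are also used in Appendix~\ref{app:peel}.

\emph{Random clusters \cite{Grimmett}.} Consider a finite ferromagnetic Ising model with no field. Let $Z(\eta)$ be its partition function with the spins of a set $F$ pinned to $\eta$. Then
\begin{equation}
Z(\eta)/Z(+)=\phi(\mathcal D_\eta),\label{eq:fk}
\end{equation}
where $\phi$ is the random-cluster measure wired on $F$, and $\mathcal D_\eta$ is the event that no open path joins pins of opposite signs. Given all other edges, an edge of coupling $\beta$ is closed with probability between $e^{-2\beta}$ and $q:=2e^{-2\beta}$. Let $\mathbf P_q$ be independent percolation in which each edge is closed with probability $q$.

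\emph{Contours \cite{FV}.} The plaquettes dual to the edge boundary of a finite set $K\subset\ZZ^d$ split into connected components, called contours. Each contour bounds a finite set, its interior. A site belongs to $K$ exactly when it lies in an odd number of these interiors. At most $C^s$ contours of size $s$ have a given site in their interior. Weighting each contour by $(2C)^{-s}$ and expanding a product over $F$ shows, with a larger $C$, that
\begin{equation}
\#\{\text{families of contours of total size }s\text{ whose interiors all meet }F\}\le e^{|F|}C^s.\label{eq:count}
\end{equation}

Now let $G,F,\eta$ be as in the lemma, and note that $m:=m(\eta)\le2d|F|$. On $\mathcal D_\eta$, let $K$ be the union of the open clusters of the minus pins. Keep only those contours of $K$ whose interiors meet $F$. They bound a set that still contains all minus pins and no plus pin. Hence they cross at least $m$ edges of $G$, all of them closed. They cross at most $2d|F|$ edges outside $G$, since each of these is incident to a vertex of degree less than $2d$. By \eqref{eq:count}, for small $q$,
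\begin{equation}
\mathbf P_q(\mathcal D_\eta)\le\sum_{s\ge0}e^{|F|}C^sq^{\max\{m,\,s-2d|F|\}}\le e^{C|F|-2\beta m}.\label{eq:bern}
\end{equation}
This also bounds $\phi(\mathcal D_\eta)$. Conversely, closing the $m$ disagreeing edges of a minimizer produces $\mathcal D_\eta$, so $\phi(\mathcal D_\eta)\ge e^{-2\beta m}$. Finally, \eqref{eq:fk} shows that all-plus is a most likely assignment on $F$. Its probability is therefore between $2^{-|F|}$ and $1$. The lemma follows.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:fill}}\label{app:fill}

A \emph{line} of a body $B$ is a maximal segment of $B$ parallel to a local axis. Its \emph{extension} adds the next site at each end, if that site is in $\Lambda$. Only an $x$-line can lack such a site, and only at one end. We call a line
\begin{itemize}
\item \emph{dark} if its extension is entirely minus;
\item \emph{broken} if it has a minus site from which each direction along the extension leads to a plus site or to an unsupported end;
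\item \emph{spoiled} if it is an $x$-line with a minus neighbor at a supported end, or a $z$-line with a minus neighbor below it.
\end{itemize}
Every edge affected by filling $B$ belongs to exactly one extension. After filling, the number of sign changes along an extension is the number of its added sites that are minus. Filling thus creates at most two sign changes on a dark line. It does not increase their number on any other line, and it strictly decreases it on a broken line. Hence
\begin{equation}
\Delta_\sigma(B)\ge\#\{\text{broken lines}\}-2\,\#\{\text{dark lines}\}.\label{eq:lines}
\end{equation}

\subsection{Part 1}

Take $B=B_f(h')$. By (F1), at most $4\theta k^2$ of its $x$-lines and $2\theta k^2$ of its $z$-lines are spoiled. All dark $x$- and $z$-lines are spoiled. At most $3\theta k^2$ dark $y$-lines have their midpoint in the frame of $f$ or of a flanking fin.

At level $z$, let $\delta_z$ count the other dark $y$-lines. Let $b_z$ and $s_z$ count the broken and the spoiled $x$-lines. At most $10k$ values of $x$ lie outside both $W_f$ and the flanking frames. Using the witnesses, we obtain
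\[
\delta_z=0\ \text{ for }z\le d_f,\qquad\delta_z\le11k\ \text{ for }z\le h_f,\qquad\delta_z\le\ell_f+10k\ \text{ for all }z.
\]
If $\delta_z>0$, every $x$-line at this level contains a minus spin, so $b_z+s_z\ge A\ge400k$. Consequently, whether or not $\delta_z>0$,
\[
b_z-2s_z-2\delta_z\ge\begin{cases}\frac12b_z-3s_z,&z\le h_f,\\-3s_z-(2\ell_f-380k),&z>h_f.\end{cases}
\]
Summing in \eqref{eq:lines} proves part 1), with total error $(12+4+6)\theta k^2$. For $h'=h_f$ it gives the stronger bound
\begin{equation}
\Delta_\sigma\big(B_f(h_f)\big)\ge\tfrac12\#\{\text{broken lines}\}-22\theta k^2.\label{eq:broken}
\end{equation}

\subsection{Part 2}

Let $g$ be $f$ or a fin supporting $f$. Call a line \emph{defective} if it is broken or spoiled. By \eqref{eq:broken} for $g$, the body $B_g(h_g)$ has at most $M:=52\theta k^2$ defective lines. An $x$-line containing a minus spin is defective. So is a $z$-line with a plus spin above a minus spin.

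Call a value of $y$ \emph{exceptional} if some $z$-line with this value is minus at all levels in $[d_g:h_g]$. Each exceptional value accounts for at least $3k$ defective $x$-lines. There are thus at most $M/(3k)\le a/2$ exceptional values. Moreover,
\begin{equation}
\text{a minus site with level at most $d_g$ and nonexceptional $y$ lies on a defective $z$-line.}\label{eq:exc}
\end{equation}

\emph{Proof of (a).} By \eqref{eq:exc}, such a level contains at most $M+2P\cdot M/(3k)$ minus spins. This is at most $k^2$ for small $\theta$.

\emph{Proof of (b).} Suppose every row at a level $z\in[d_f+1:h_f]$ has at least $k$ minus spins. Each row at level $h_f$ with fewer than $k/2$ minus spins then meets more than $k/2$ defective $z$-lines. There are at most $2M/k\le k$ such rows, so $f$ is critical.

\emph{Proof of (c).} Here a bound of order $\theta k^2$ is not enough, and we gain a second factor of $\theta$. Call a $y$-line of $B_g(d_g)$ \emph{half-dark} if it is minus on all of $[0:a]$ or all of $[-a:0]$. A half-dark line at $(x,z)$ meets at least $a$ defective $x$-lines at level $z$. By \eqref{eq:exc}, it also meets at least $a/2$ defective $z$-lines with first coordinate $x$. So at most $M/a$ values of $z$ and $2M/a$ values of $x$ occur. The number of half-dark lines of $g$ is therefore at most
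\[
2M^2/a^2\le\theta^2k^2.
\]

Now consider $B_f(d_f)$. Its dark $y$-lines are half-dark. By (F1), the extension of a dark $x$- or $z$-line with $y\ne0$ starts in the frame of a supporting fin and crosses half the thickness of that fin. It thus determines a half-dark line of that fin. One supported end suffices for the $x$-lines, so four supporting fins suffice in all. At most $3P$ of the $x$- and $z$-lines have $y=0$. Hence $B_f(d_f)$ has at most $5\theta^2k^2+3P$ dark lines. By \eqref{eq:lines}, it has at most $11\theta^2k^2+6P$ broken lines.

The $y$-line through a minus site of $\Phi_f\cap B_f(d_f)$ is broken or half-dark. The rest of $\Phi_f$ has at most $3P$ sites. So $\Phi_f$ contains at most $12\theta^2k^2+9P$ minus spins. This is at most $\theta k^2-1$ when $\theta$ is small and $k\ge k_0$.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:peel}}\label{app:peel}

\subsection{A Reference System}

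Let $\ell\in[2A:2P]$ and $D=[1:\ell]\times[-a:a]\times[-2k:2k]$. For $j\in[-2k-1:0]$, let $\mu_j$ be the Ising measure on $D$ with the following boundary condition:
\begin{itemize}
\item plus at the two ends $x\in\{0,\ell+1\}$ and below $D$;
\item minus above $D$;
\item on the two sides $|y|=a+1$, plus at levels $z\le j$ and minus at higher levels.
\end{itemize}
Let $Z_j=\sum_\sigma e^{-2\beta\cH(\sigma)}$ be its partition function, where $\cH$ counts disagreeing edges with an endpoint in $D$. The reference measure is $\mu=\mu_{-1}$.

For an assignment $\eta$ on a subset $F$ of level $0$, let $m_0(\eta)$ be the least number of disagreeing edges within that level over all extensions of $\eta$. Edges to the plus ends and the minus sides are included. Call a site \emph{exposed} if a path of minus sites in $D$ joins it to level $0$.

\begin{lemma}[Reference Estimates]\label{lem:ref}
If $\beta$ exceeds an absolute constant, then:
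\begin{enumerate}
\item $\mu(\sigma_F=\eta)\le\exp\big(C(|F|+k)-2\beta(m_0(\eta)-2A)\big)$ for all $F$ and $\eta$ as above;
\item a site at level $-j<0$ is exposed with $\mu$-probability at most $4^{-j}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: Folding.} For a site $v$ above level $0$, including a boundary site, let $\bar v$ be its mirror image in that level. Put
\[
s_v=\tfrac12(\sigma_v+\sigma_{\bar v}),\qquad\tau_v=\tfrac12(\sigma_v-\sigma_{\bar v}).
\]
A pair of mirror edges contributes $\sigma_v\sigma_w+\sigma_{\bar v}\sigma_{\bar w}=2(s_vs_w+\tau_v\tau_w)$. The two vertical edges at a site $o$ of level $0$ contribute $2\sigma_os_v$, where $v$ is just above $o$.

Fix $\tau$. Then $s_v\in\{\pm1\}$ where $\tau_v=0$, and $s_v=0$ elsewhere. The nonzero variables $s_v$ and the spins of level $0$ form a ferromagnet with no field. On the boundary, $s=+1$ at the ends and $s=0$ on the sides and top. For $\mu_0$, all boundary pins of this ferromagnet are therefore plus. For $\mu_{-1}$, the only change is that the side pins of level $0$ are minus.

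Pin $F$ as well and apply \eqref{eq:fk}. If no open path joins opposite pins, then none does so within level $0$. The edges of this level have coupling $\beta$, so \eqref{eq:bern} with $d=2$ bounds the probability uniformly in $\tau$. Summing over $\tau$ gives
\begin{equation}
Z_{-1}\,\mu(\sigma_F=\eta)\le e^{C(|F|+k)-2\beta m_0(\eta)}Z_0.\label{eq:fold}
\end{equation}

\emph{Step 2: The cost of one layer.} Put $r_j=Z_j/Z_{j-1}$ for $j\in[-2k:0]$. Then $r_j=\mu_{j-1}(\varphi_j)$ for the increasing function
\[
\varphi_j(\sigma)=\exp\Big(2\beta\sum_{x\in[1:\ell],\ y=\pm a}\sigma_{(x,y,j)}\Big).
\]
For $j<0$, translate $\mu_j$ down by one level. Its end and side conditions now agree with those of $\mu_{j-1}$. Its minus top is one level lower, and so is its plus bottom. Both changes decrease the measure on the common levels $[-2k:2k-1]$. Hence $r_{j+1}\le r_j$, and
\[
r_0^{2k+1}\le Z_0/Z_{-2k-1}.
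\]

For the boundary condition of $\mu_0$, every configuration has at least $\ell A$ disagreeing vertical edges. Each positive level has at least $2A$ disagreeing horizontal edges. Indeed, either every $x$-line in it contains a minus spin, or one is entirely plus and each of the $\ell$ lines in the $y$-direction contributes two. So the minimum energy is at least $\ell A+4kA$. For $\mu_{-2k-1}$, the all-minus configuration has energy $\ell A+2A(4k+1)$. Apply Lemma~\ref{lem:pin} to $D$ with its boundary sites attached and pinned. It gives
\[
Z_0/Z_{-2k-1}\le e^{Ck^2+4\beta A(2k+1)}.
\]
Thus $Z_0/Z_{-1}\le e^{Ck+4\beta A}$. With \eqref{eq:fold}, this proves part 1).

\emph{Step 3: Minus spins on a line.} Let $T$ be a nonempty subset of an $x$-line at level $-i<0$. Freeze to minus all spins above level $2k-2i$, and make the sides minus above level $-i$. This decreases $\mu$. The resulting box is symmetric about level $-i$, and after folding there all boundary pins are plus. As in Step 1, $\mu(\sigma_T\equiv-1)$ is at most the $\mathbf P_q$-probability that $T$ is not joined to the boundary within its level. On that event, the closed contours surrounding points of $T$ have total size at least $2|T|$. By \eqref{eq:count},
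\begin{equation}
\mu(\sigma_T\equiv-1)\le(Ce^{-2\beta})^{|T|}.\label{eq:line}
\end{equation}

\emph{Step 4: Exposure.} We use a discrete form of the density argument for minimal surfaces. Let $v$ be an exposed site at level $-j$. For $r\le j-1$, let $Q_r$ be the cube of radius $r$ around $v$, and let $K_r$ be the minus cluster of $v$ within $Q_r\cap D$. All boundary spins at negative levels are plus, and $K_r$ reaches a face of $Q_r$.

Fill the holes of $K_r$. The resulting subset of $D$ is bounded by a single contour $\gamma_r$. We have $|\gamma_r|\ge r+1$, and $|\gamma_r|\ge6|K_r|^{2/3}$ by the isoperimetric inequality. Let $e_r$ count the edges across $\gamma_r$ whose endpoints agree. For $r\le j-2$, these edges lead to distinct minus sites of $Q_{r+1}\setminus Q_r$. Hence $|K_{r+1}|\ge|K_r|+e_r$.

Suppose $e_r\le|\gamma_r|/3$ for some $r\in[\lfloor j/2\rfloor:j-2]$. Flipping the interior of $\gamma_r$ then lowers the energy by at least $|\gamma_r|/3$. For a fixed contour this flip is injective. So this case has probability at most $\sum_{s\ge j/2}C^se^{-2\beta s/3}$.

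Otherwise, $|K_{r+1}|\ge|K_r|+2|K_r|^{2/3}$ throughout that range. Each step increases $|K_r|^{1/3}$ by at least $1/3$, so $|K_{j-1}|\ge(j/6)^3$. The cube $Q_{j-1}$ has fewer than $4j^2$ lines in the $x$-direction, so one of them contains at least $j/864$ minus spins. By \eqref{eq:line}, this case has probability at most $4j^2\,2^{2j}(Ce^{-2\beta})^{j/864}$.

For large $\beta$, the sum of the two bounds is at most $4^{-j}$ for all $j\ge1$.
\end{IEEEproof}

\subsection{Transferring the Top Layer}

Put $\ell=\ell_f$. Translate the local coordinates of $f$ so that $W_f=[1:\ell]$ and level $h_f$ becomes level $0$. Let $R=D\cap S_f$. In the original coordinates,
\[
R=W_f\times[-a:a]\times[h_f-2k:d_f+5k].
\]
Since $h_f-2k>d_f$, fact (F2) shows that $R$ meets no frame and no row of another fin. It also shows that the sites just above $R$ and just beside it in the $y$-direction lie in $\partial S$.

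\subsubsection{\underline{Compatible Pairs}}
Let $\sigma\in E_{\mathbf h}$ have $f$ critical. By a fixed rule, choose a witness $\rho$ at level $0$ and a witness at each level in $[-2k:-1]$. Call a configuration $\sigma'$ on $D$ \emph{compatible} with $\sigma$ if
\begin{enumerate}
\item[(i)] no site of the chosen witnesses at negative levels is exposed in $\sigma'$;
\item[(ii)] every row at level $0$ has fewer than $k/4$ plus spins in $\sigma'$.
\end{enumerate}
By FKG and part 2) of Lemma~\ref{lem:ref}, (i) has $\mu$-probability at least $\prod_{j\ge1}(1-4^{-j})^\ell\ge2^{-\ell}$.

Consider an assignment $\eta$ on one row with at least $k/4$ plus spins. In any extension, either some row is entirely plus or every row contains a minus spin. So $m_0(\eta)\ge\min\{2\ell,\,2A+k/2\}=2A+k/2$. By part 1) of Lemma~\ref{lem:ref}, (ii) fails with probability at most $A2^\ell e^{Ck-\beta k}\le2^{-\ell-1}$. Therefore
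\begin{equation}
\mu(\sigma'\text{ is compatible with }\sigma)\ge2^{-\ell-1}.\label{eq:compat}
\end{equation}

\subsubsection{\underline{The Swap}}
Consider $(\sigma,\sigma')$ under $\pi\otimes\mu$, on the event that $\sigma$ is minus on $\partial S$. Condition on both configurations outside $R$, on the set $U=\{v\in R:\sigma_v\ne\sigma'_v\}$, and on the common values in $R\setminus U$. The remaining variables $s_v=\sigma_v=-\sigma'_v$, $v\in U$, have law proportional to
\[
\exp\Big(2\beta\sum_{\{v,w\}\subseteq U,\ v\sim w}s_vs_w+\beta\sum_{v\in U}s_v\sum_{w\sim v,\ w\notin R}(\sigma_w-\sigma'_w)\Big),
\]
where $\sigma_w:=0$ for $w\notin\Lambda$. At the ends of $R$ and below it, $\sigma'_w=+1$. At its sides and above it, $\sigma_w=-1$. So this is a ferromagnet with nonpositive fields.

Open each edge of $U$ whose endpoints have equal values of $s$, independently with probability $1-e^{-4\beta}$. Given the open edges, the signs of their clusters are independent, and each is minus with probability at least $1/2$.

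Fix a row $\rho$ at level $0$. Set $s=-1$ on every cluster that meets $\rho$, and call the resulting pair $(\tilde\sigma,\tilde\sigma')$. At most $\ell$ clusters meet $\rho$. Given the open edges, the new law is the old law conditioned on an event of probability at least $2^{-\ell}$. Hence the image measure is at most $2^\ell\,\pi\otimes\mu$.

\subsubsection{\underline{The Image of a Compatible Pair}}
Suppose $(\sigma,\sigma')$ is compatible and $\rho$ is its chosen witness at level $0$. Every changed site is joined to $\rho$ by a path that is minus in $\sigma'$, so it is exposed. By (i), the lower witnesses are unchanged. Thus $\tilde\sigma\in E_{\mathbf h-e_f}$.

On $\rho$ we have $\tilde\sigma'\ge\sigma$, and on all of level $0$ we have $\tilde\sigma'\le\max\{\sigma,\sigma'\}$. By criticality and (ii), $\tilde\sigma'$ belongs to the following event $\mathcal T$: at level $0$, some row has at most $k$ minus spins, and at least $A-k$ rows have at least $k/4$ minus spins. Summing over the $A$ choices of $\rho$ and using \eqref{eq:compat}, we obtain
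\begin{equation}
2^{-\ell-1}\,\pi\big(E_{\mathbf h}\cap\{f\text{ is critical}\}\big)\le A\,2^\ell\,\pi(E_{\mathbf h-e_f})\,\mu(\mathcal T).\label{eq:swap}
\end{equation}

\subsubsection{\underline{The Probability of $\mathcal T$}}
Fix a configuration in $\mathcal T$, and pick $\kappa$ independent uniform columns $\{x\}\times[-a:a]\times\{0\}$. A row with at least $k/4$ minus spins has none in these columns with probability at most $(1-k/(8P))^\kappa$. This is at most $k/A$ for a large absolute constant $\kappa$. So some choice of $\kappa$ columns exhibits a minus spin in at least $A-2k$ rows.

Let $F$ consist of these columns and a row with at most $k$ minus spins. Let $\eta$ be the configuration on $F$. In any extension of $\eta$, at least $A-2k$ rows contain a minus spin and at least $\ell-k$ columns contain a plus spin. The ends are plus and the sides are minus, so
\[
m_0(\eta)\ge2(A-2k)+2(\ell-k).
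\]
We have $|F|\le Ck$, and there are at most $e^{Ck}$ such pairs $(F,\eta)$. Part 1) of Lemma~\ref{lem:ref} gives
\[
\mu(\mathcal T)\le e^{Ck-2\beta(2\ell-6k)}.
\]
Substituting this into \eqref{eq:swap} proves Lemma~\ref{lem:peel}.\hfill\IEEEQED

\end{document}
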